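\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\OP}{OP}
\DeclareMathOperator{\symb}{symb}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\db}{\,{\mathchar'26\mkern-12mu d}}
\newcommand{\fp}{\operatorname{fp}\!\int}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Resolvent expansion and canonical trace]
{A Short Proof of the Resolvent Expansion and the Canonical Trace Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
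Let $B$ be a classical or log-polyhomogeneous pseudodifferential operator
on a closed manifold or on $\R^n$, and let $P$ be an auxiliary elliptic
operator. A theorem of Grubb describes the full asymptotic expansion of the
diagonal kernel of $B(P-\lambda)^{-N}$. It identifies the coefficient of
$(-\lambda)^{-N}$ with the finite part integral of the symbol of $B$ up to
local terms, and shows that these terms are absent under conditions on order
or parity.

We prove the whole theorem within the ordinary symbol calculus, without
weakly parametric symbols or complex powers. With $t=-1/\lambda$, the
expansion down to the finite part integral comes from one application of
dominated convergence. All later terms follow by integration, because
$\partial_t$ replaces $(B,N)$ by $(BP,N+1)$.
\end{abstract}

\maketitle

\section*{Introduction}

The \emph{canonical trace} $\TR B$ of Kontsevich and Vishik \cite{KV} can be
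read off from a resolvent. Let $B$ be a pseudodifferential operator
($\psi$do) of order $\nu$ on a closed $n$-dimensional manifold, with a symbol
that is polyhomogeneous apart from factors $\log^\sigma|\xi|$, $\sigma\le l$.
Let $P$ be classical and elliptic of order $m>0$, with the eigenvalues of its
principal symbol off $\R_-$. For $N>(\nu+n)/m$ the kernel satisfies
\begin{equation}\label{main}
\begin{split}
K\bigl(B(P-\lambda)^{-N},x,x\bigr)\sim{}&
\sum_{j\ge0}\sum_{\sigma=0}^{l+1}\tilde c_{j,\sigma}(x)
(-\lambda)^{\frac{\nu+n-j}m-N}\log^\sigma(-\lambda)\\
&+\sum_{k\ge0}\tilde c''_k(x)(-\lambda)^{-k-N},
\end{split}
\end{equation}
with local coefficients $\tilde c_{j,\sigma}$ (Grubb and Seeley \cite{GS} for
$l=0$, Lesch \cite{L} for $l>0$). The main theorem of Grubb's paper
\cite{G1} is Theorem 1.3, extended to $l>0$ in Theorem 3.2. It adds to
\eqref{main} that the coefficient of $(-\lambda)^{-N}$ is the \emph{finite
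part integral} of the symbol of $B$ plus a local term. The local term
vanishes in four cases, two defined by order and two by parity, and in the
parity cases so does every term with $j-\nu-n$ even. We give a short proof of
all this, including the existence of \eqref{main}.

Put $t=-1/\lambda$ and $F_{B,N}(t)=K(B(1+tP)^{-N},x,x)$, so that the left side
of \eqref{main} is $t^NF_{B,N}(t)$. All we need to know about $(1+tP)^{-1}$ is
that it is a $\psi$do which, together with its symbol expansion, depends
\emph{continuously} on $t$ up to $t=0$. This comes from a Neumann series.
(Section 1.)

Subtracting finitely many strictly homogeneous terms from the symbol of
$B(1+tP)^{-N}$, we can let $t\to0$ under the integral sign. The limit is the
finite part integral, and the subtracted terms are evaluated by scaling. This
determines $F_{B,N}$ modulo $o(1)$. (Section 2.)

No further symbol analysis is required, since
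\begin{equation}\label{ode}
\partial_tF_{B,N}=-N\,F_{BP,N+1}.
\end{equation}
An expansion modulo $o(t^k)$ for all pairs $(B,N)$ therefore integrates to an
expansion modulo $o(t^{k+1})$ for all pairs. The global coefficients are the
constants of integration. (Section 3.)

The proofs in \cite{GS}, \cite{L} and \cite{G1} use the weakly parametric
calculus. Each symbol term is Taylor expanded at $\lambda=\infty$ and
integrated over three regions, two kinds of remainders are estimated, and in
\cite{G1} a second analysis locates the finite part. Seiler
\cite[Sect.~6]{Se} builds another parameter-dependent calculus and then
follows the scheme of \cite{GS}. Noninteger $m$ is treated by Loya \cite{Lo}
and by Grubb and Hansen \cite{GH}. Paycha and Scott \cite{PS} obtain exact
formulas for the corresponding zeta coefficients. Their route presupposes that
the complex powers form a holomorphic family of $\psi$do's \cite{S}, and to
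return from the poles to \eqref{main} one also needs bounds in vertical strips.

The closest predecessors of Section 2 are Grubb's later papers \cite{G2},
\cite{G3}. They obtain the first part of the expansion for classical $B$, by
integrating strictly homogeneous symbols down to $\xi=0$ and comparing $P$
with a model operator. We borrow the first of these ideas and do not need the
second. Fischer \cite{F} proves an expansion modulo $o(1)$, with constant term
$\eta(0)\TR B$, for $\Tr(B\eta(tP))$ with $P$ selfadjoint and $B$ classical of
noninteger order. Differentiating in a parameter and integrating back is a
familiar device (Melrose \cite{M}, Lesch and Pflaum \cite{LP}), used there to
lower the order. In \eqref{ode} it raises the order of $B$, which makes more
homogeneous terms integrable at $\xi=0$. This step, which we have not seen
elsewhere, is what replaces the weakly parametric calculus.

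\section{The resolvent as a continuous family}

Let $X$ be a closed $n$-dimensional manifold with a vector bundle $E$, or let
$X=\R^n$ with $E$ trivial and all symbol estimates uniform in $x$. We write
$S^d$ and $\Psi^d$ for the Fr\'echet spaces of symbols and operators of order
$d$ and type $(1,0)$. Moreover $\N=\{0,1,\dots\}$,
$\db\xi=(2\pi)^{-n}d\xi$ and $\ang\xi=(1+|\xi|^2)^{1/2}$.

Fix an open set $U$ with compact closure in a chart that trivializes $E$, and
a cutoff $\varphi$ in the chart, equal to $1$ near $\overline U$. By $\symb T$
we mean the exact $x$-form symbol of $\varphi T\varphi$, restricted to
$x\in U$. On $\R^n$ we take $U=\R^n$ and $\varphi=1$. Estimates and limits
are understood to be uniform in $x\in U$. We use the basic calculus as in
\cite[Sect.~18.1]{H}, and specifically the following standard facts.
\begin{itemize}
\item[(a)] Composition $\Psi^d\times\Psi^{d'}\to\Psi^{d+d'}$ is continuous, and
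\[
\symb(TT')-\sum_{|\alpha|<J}\tfrac1{\alpha!}\,
\partial_\xi^\alpha\symb T\;D_x^\alpha\symb T'\in S^{d+d'-J}
\]
depends continuously on $(T,T')$.
\item[(b)] $\Psi^0$ embeds continuously in the bounded operators on $L^2$. An
operator $T$ of order $<-n$ has a continuous kernel, with
$K(T,x,x)=\int\symb T\db\xi$. For closed $X$ it has the trace
$\int_X\tr K(T,x,x)$.
\item[(c)] If $S\in\Psi^{-1/2}$ has norm $<1$ in $L^2$, then $(I-S)^{-1}$ lies
in $\Psi^0$ and depends continuously on $S$.
\end{itemize}
For closed $X$, (c) is seen from
$(I-S)^{-1}=\sum_{k<2J}S^k+S^J(I-S)^{-1}S^J$, where the kernel of the last
term is as smooth as we wish for large $J$. On $\R^n$ it follows from Beals'
theorem \cite{B} that an $L^2$-invertible element of $\Psi^0$ is invertible in
$\Psi^0$, since inversion is continuous in any Fr\'echet algebra whose
invertible elements form an open set \cite{W}.

Throughout, $B$ is log-polyhomogeneous of order $\nu\in\R$:
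\[
b=\symb B\sim\sum_{j\in\N}b_{\nu-j},\qquad
b_d(x,\xi)=\sum_{\sigma=0}^lb_{d,\sigma}(x,\xi)\log^\sigma|\xi|.
\]
Here $b_{d,\sigma}$ is \emph{strictly} homogeneous of degree $d$, that is,
homogeneous for all $\xi\ne0$. The classical case is $l=0$. The operator $P$
is classical of real order $m>0$, with strictly homogeneous terms $p_{m-j}$.
It is elliptic (uniformly, on $\R^n$), and $p_m$ has no eigenvalues in some
sector around $\R_-$. Let $V=\{|\arg t|\le\theta\}\cup\{0\}$, $\theta>0$, be
such that $-V$ is a strictly smaller sector. By homogeneity and compactness,
\begin{equation}\label{r}
r=(1+tp_m)^{-1}\quad\text{satisfies}\quad
|r|\le C(1+|t||\xi|^m)^{-1}\quad\text{for }t\in V,\ \xi\ne0.
\end{equation}
We take an integer $N\ge1$ with $N>(\nu+n)/m$ and set
\[
e_j=(j-\nu-n)/m .
\]
A quantity is called \emph{$j$-local} if its value at $x$ is determined by
$b_\nu,\dots,b_{\nu-j}$ and $p_m,\dots,p_{m-j}$ near $x$. Terms whose index
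$j$ is not in $\N$ are read as zero; thus $b_{-n}=0$ when $\nu+n\notin\N$.

As in \cite{G1}, an operator of integer order is \emph{even-even} if
$b_d(x,-\xi)=(-1)^db_d(x,\xi)$ for all $d$, and \emph{even-odd} if this holds
with the opposite sign.

\begin{definition}\label{cases}
The four cases of \cite[Def.~1.1]{G1} are:
\begin{itemize}
\item[(1)] $\nu<-n$;
\item[(2)] $\nu\notin\Z$;
\item[(3)] $n$ odd and $B$ even-even;
\item[(4)] $n$ even and $B$ even-odd.
\end{itemize}
In {\rm(3)} and {\rm(4)}, $P$ is moreover required to be even-even of even
order.
\end{definition}

The conditions on $B$ in (3) and (4) can be written as one:
\begin{equation}\label{parity}
b_d(x,-\xi)=(-1)^{d+n+1}b_d(x,\xi)\quad\text{for all }d.
\end{equation}

Let $V_0=\{t\in V:|t|\le t_0\}$, where $0<t_0\le1$; note that $0\in V_0$. By a
\emph{family of order $d$} we mean a function on $V_0$ that is continuous with
values in $\Psi^{d+\varepsilon}$ (or $S^{d+\varepsilon}$) for every
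$\varepsilon>0$. By (a), the usual composition rules hold for families.

\begin{lemma}\label{resolvent}
For $t_0$ small, $R(t)=(1+tP)^{-1}$ exists on $V_0$ and is a family of order
$0$, and $tR(t)$ is a family of order $-m$.
\end{lemma}

\begin{proof}
Let $p=\chi p_m$, where $\chi\colon T^*X\to[0,1]$ is smooth, vanishes near the
zero section, and equals $1$ for large $\xi$ (for $|\xi|\ge1$ over $U$). Put
$\rho=(1+tp)^{-1}$. From \eqref{r} and
$\partial\rho=-\rho\,t(\partial p)\rho$ we get
\[
|\partial_x^\beta\partial_\xi^\alpha\rho|\le
C_{\alpha\beta}\ang\xi^{-|\alpha|}(1+|t|\ang\xi^m)^{-1}.
\]
So $\rho$ is bounded in $S^0$ and $t\rho$ in $S^{-m}$. They are Lipschitz
continuous in $S^m$ and $S^0$ respectively, because
\[
\rho(t)-\rho(t')=(t'-t)\rho(t)p\rho(t'),\qquad
t\rho(t)-t'\rho(t')=(t-t')\rho(t)\rho(t').
\]
Since $\min\{1,|t-t'|\ang\xi^m\}\le|t-t'|^{\varepsilon/m}\ang\xi^\varepsilon$
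for $0<\varepsilon\le m$, they are families of orders $0$ and $-m$.

Quantize symbols on $T^*X$ by $\OP(f)=\sum_i\varphi_if(x,D)\psi_i$, with a
partition of unity $\varphi_i$ in charts and cutoffs $\psi_i=1$ near
$\operatorname{supp}\varphi_i$. We let only the given chart contribute near
$\overline U$; on $\R^n$ we simply take $f(x,D)$. Then $\OP(1)=I$, and
$\symb\OP(f)=f$ modulo $S^{-\infty}$. As $1-\rho=p\,t\rho$,
\begin{equation}\label{S}
S:=I-(1+tP)\OP(\rho)=\OP(p\,t\rho)-P\OP(t\rho).
\end{equation}
The map $f\mapsto\OP(pf)-P\OP(f)$ is continuous from $S^d$ to $\Psi^{d+m-1}$,
since the principal symbols cancel. Hence $S$ is a family of order $-1$, and
$S(0)=0$. The same is true of $I-\OP(\rho)(1+tP)$. For $t_0$ small both have
norm $<1$ in $L^2$, so $1+tP$ is invertible, with
$R=\OP(\rho)(I-S)^{-1}$ and $tR=\OP(t\rho)(I-S)^{-1}$. Now apply (c).
\end{proof}

Thus $Q(t)=BR(t)^N$ is a family of order $\nu$ with $Q(0)=B$, and each $Q(t)$
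with $t\ne0$ has order $<-n$. The terms of its symbol have the structure known
from Seeley's construction \cite{S}.

\begin{lemma}\label{symbol}
Let $q=\symb Q$. There are $j$-local functions
$q_j=\sum_{\sigma\le l}q_{j,\sigma}\log^\sigma|\xi|$, defined for $\xi\ne0$,
$t\in V$ and holomorphic in $t$, such that
\begin{gather}
q-\sum_{j<J}q_j\ \text{ is a family of order $\nu-J$ on $|\xi|\ge1$, for each }J,
\label{q1}\\
q_{j,\sigma}(x,\mu\xi,\mu^{-m}t)=\mu^{\nu-j}q_{j,\sigma}(x,\xi,t)
\quad\text{for }\mu>0,\label{q2}\\
|q_{j,\sigma}|\le C|\xi|^{\nu-j}(1+|t||\xi|^m)^{-N},\qquad
|q_{j,\sigma}-b_{\nu-j,\sigma}|\le C|t|\,|\xi|^{\nu-j+m}.\label{q3}
\end{gather}
In the cases {\rm(3)} and {\rm(4)}, $q_j$ is odd in $\xi$ when $j-\nu-n$ is
even.
\end{lemma}

\begin{proof}
Consider products of factors of the three kinds
\[
\partial_x^\beta\partial_\xi^\alpha b_{\nu-i},\qquad r,\qquad
t\,(\partial_x^\beta\partial_\xi^\alpha p_{m-i})\,r .
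\]
Give $r$ the weight $0$ and the other two the weight $i+|\alpha|$, and let
weights add in products. On $|\xi|\ge1$, where $r=\rho$, a factor of weight
$w$ is a family of order $\nu-w$ if it is of the first kind, and of order $-w$
otherwise. Because $\partial r=-r\cdot t(\partial p_m)r$, a derivative of a
product is a linear combination of products with unchanged numbers of factors
of the first two kinds. Here $\partial_x$ preserves the weight and
$\partial_\xi$ raises it by $1$. By (a), the families whose symbols have
expansions in such products are therefore closed under composition, and the
numbers of factors of the first two kinds add up.

The families $B$ and $\OP(\rho)$ have such expansions. So has $S$, with
factors of the third kind only, since by \eqref{S}
\[
\symb S\sim-\sum_{i+|\alpha|\ge1}\tfrac1{\alpha!}\,
\partial_\xi^\alpha p_{m-i}\,D_x^\alpha(tr).
\]
Now $R=\OP(\rho)\sum_{k<J}S^k+RS^J$, where the last term is a family of order
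$-J$. This gives \eqref{q1}, with $q_j$ a universal finite linear combination
of products of weight $j$, each having one factor of the first kind and $N$ of
the second. Setting $t=0$ in \eqref{q1} shows that $q_j|_{t=0}=b_{\nu-j}$.

Locality, holomorphy and \eqref{q2} are seen factor by factor. By \eqref{r}, a
factor of the third kind and weight $w$ is
$O(|\xi|^{-w}\min\{1,|t||\xi|^m\})$, and $1-r=tp_mr$ is such a factor. Together
with \eqref{r} this gives \eqref{q3}. In the cases (3) and (4), the reflection
$\xi\mapsto-\xi$ multiplies a factor of weight $w$ by $(-1)^w$, with an
additional $(-1)^{\nu+n+1}$ for the first kind. So it multiplies $q_j$ by
$(-1)^{j+\nu+n+1}$.
\end{proof}

\section{The finite part integral}

Following \cite{L}, the finite part integral $\fp b\db\xi$ is the constant term
in the expansion of $\int_{|\xi|\le\mu}b\db\xi$ in the functions
$\mu^d\log^\sigma\mu$, for $\mu\to\infty$. When $j<\nu+n$, the integral
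$\int_{|\xi|\le\mu}b_{\nu-j}\db\xi$ is $\mu^{\nu+n-j}$ times a polynomial in
$\log\mu$. Moreover,
\begin{equation}\label{log}
\int_{1\le|\xi|\le\mu}b_{-n}\db\xi=\sum_{\sigma=0}^l
\frac{\log^{\sigma+1}\mu}{\sigma+1}\int_{|\xi|=1}b_{-n,\sigma}\db S(\xi).
\end{equation}
None of these expressions has a constant term. Hence the finite part is the
absolutely convergent integral
\begin{equation}\label{fp}
\fp b\db\xi=\int_{\R^n}\Bigl(b-\sum_{j\le\nu+n}b_{\nu-j}
+\one_{|\xi|\le1}\,b_{-n}\Bigr)\db\xi .
\end{equation}
For $l=0$, polar coordinates in the unit ball turn this into
\cite[(1.18)]{G1}.

\begin{proposition}\label{limit}
For $t\to0$ in $V$,
\begin{equation}\label{o1}
K(Q(t),x,x)=\sum_{j\le\nu+n}t^{e_j}\pi_j(x,\log t)+\fp b(x,\xi)\db\xi+o(1).
\end{equation}
Here $\pi_j(x,\cdot)$ is a $j$-local polynomial, of degree $\le l$ if
$j<\nu+n$ and of degree $\le l+1$ if $j=\nu+n$. It is given by
\begin{equation}\label{pi}
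t^{e_j}\pi_j(x,\log t)=\int_{\R^n}
\bigl(q_j-\delta_{j,\nu+n}\one_{|\xi|\le1}\,b_{-n}\bigr)\db\xi .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{q3} the integral in \eqref{pi} converges absolutely, locally
uniformly in $t\in V\setminus\{0\}$. At infinity this holds because
$\nu-mN<-n$. At $\xi=0$ we use the first estimate if $j<\nu+n$ and the second
if $j=\nu+n$. Write $\delta=\delta_{j,\nu+n}$. For $t=\mu^{-m}$ with
$\mu\ge1$, the substitution $\xi=\mu\eta$ and \eqref{q2} transform the
integral into
\begin{multline*}
\mu^{\nu+n-j}\sum_{\sigma=0}^l\int
\bigl(q_{j,\sigma}(x,\eta,1)-\delta\,\one_{|\eta|\le1}\,
b_{-n,\sigma}(x,\eta)\bigr)(\log\mu+\log|\eta|)^\sigma\db\eta\\
+\delta\int_{1\le|\xi|\le\mu}b_{-n}\db\xi .
\end{multline*}
In view of \eqref{log}, this is $t^{e_j}$ times a $j$-local polynomial in
$\log t$ of the stated degree. By holomorphy and continuity, \eqref{pi} then
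holds on all of $V\setminus\{0\}$.

Subtracting these integrals from $K(Q(t),x,x)=\int q\db\xi$ leaves
\[
\int_{\R^n}f\db\xi,\qquad
f=q-\sum_{j\le\nu+n}q_j+\one_{|\xi|\le1}\,b_{-n}.
\]
The function $f$ has an integrable majorant independent of $x$ and of
$t\in V_0$. This follows on $|\xi|\ge1$ from \eqref{q1}, and on $|\xi|\le1$
from \eqref{q3} and the boundedness of $q$. For each $\xi\ne0$ we have
$\sup_x|f(x,\xi,t)-f(x,\xi,0)|\to0$, and $f(x,\xi,0)$ is the integrand in
\eqref{fp}. Dominated convergence gives \eqref{o1}.
\end{proof}

Symbols in $(x,y)$-form can be dealt with independently of the resolvent.

\begin{lemma}\label{xy}
Let $B$ be defined by a log-polyhomogeneous symbol $a(x,y,\xi)$ of order
$\nu$, on $\R^n$ or with compact $(x,y)$-support in $U\times U$. Then
$\fp b(x,\xi)\db\xi-\fp a(x,x,\xi)\db\xi$ is determined by the terms of $a$ of
degree $>-n$. It vanishes if $a$ satisfies one of the conditions
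{\rm(1)--(4)}.
\end{lemma}

\begin{proof}
By Taylor's formula, $a(x,y,\xi)=a(x,x,\xi)+\sum_k(y_k-x_k)a_k(x,y,\xi)$. Let
$f^k\sim\sum_\alpha\frac1{\alpha!}\partial_\xi^\alpha D_y^\alpha a_k|_{y=x}$
be the $x$-form symbol of the operator defined by $a_k$. Multiplication of a
kernel by $y_k-x_k$ acts as $D_{\xi_k}$ on its $x$-form symbol, so
$b=a(x,x,\xi)+\sum_kD_{\xi_k}f^k$ exactly. By the divergence theorem,
\[
\int_{|\xi|\le\mu}\partial_{\xi_k}f^k\db\xi
=\mu^{n-1}\int_{|\eta|=1}\eta_kf^k(x,\mu\eta)\db S(\eta).
\]
The constant term is $\int_{|\eta|=1}\eta_kf^k_{1-n,0}\db S$, which involves
only terms of $a$ of degree $\ge1-n$. In the cases (1) and (2) there is no
term $f^k_{1-n,0}$. In the cases (3) and (4), $f^k$ inherits \eqref{parity}
from $a$, so $f^k_{1-n,0}$ is even and the integral is zero.
\end{proof}

\section{Higher coefficients, the canonical trace}

\begin{theorem}\label{thm}
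Let $B$, $P$ and $N$ be as in Section {\rm1}.

{\rm(i)} The expansion \eqref{main} holds for $-\lambda\to\infty$ in $V$,
uniformly in $x\in U$ and in $\arg(-\lambda)$. The $\tilde c_{j,\sigma}$ are
$j$-local, $\tilde c_{j,l+1}=0$ unless $(j-\nu-n)/m\in\N$, and
\begin{equation}\label{global}
\tilde c''_k(x)=\binom{-N}k\fp\symb(BP^k)(x,\xi)\db\xi .
\end{equation}

{\rm(ii)} The total coefficient of $(-\lambda)^{-N}$ is
$\fp b(x,\xi)\db\xi$ plus the $(\nu+n)$-local term $\tilde c_{\nu+n,0}(x)$.
In particular, a change of $P$ alters it by local terms only.

{\rm(iii)} In the cases {\rm(3)} and {\rm(4)}, $\tilde c_{j,\sigma}=0$
whenever $j-\nu-n$ is even or $\sigma=l+1$.

{\rm(iv)} In each of the cases {\rm(1)--(4)}, all $\tilde c_{\nu+n,\sigma}$
vanish, so the coefficient of $(-\lambda)^{-N}$ is $\fp b(x,\xi)\db\xi$,
whatever the choice of $P$.

{\rm(v)} If $B$ is given by a symbol $a(x,y,\xi)$, on which the conditions
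{\rm(1)--(4)} are then imposed, {\rm(ii)} and {\rm(iv)} hold with $a(x,x,\xi)$
in place of $b(x,\xi)$ and a modified local term in {\rm(ii)}.
\end{theorem}

\begin{proof}
We suppress $x$. By Lemma \ref{resolvent}, $R(t)$ is continuous in
$\Psi^{-m+\varepsilon}$ for $t\ne0$. The identity
$R(t)-R(t')=(t'-t)PR(t)R(t')$ then shows that it is differentiable there, with
derivative $-PR^2$. Hence $\partial_t(BR^N)=-NBPR^{N+1}$ in
$\Psi^{\nu-mN+\varepsilon}$, and (b) gives \eqref{ode}.

The pair $(BP,N+1)$ again satisfies our hypotheses, with $\nu+m$ in place of
$\nu$, the same $l$, and $e_j-1$ in place of $e_j$. By (a), what is $j$-local
for $BP$ is $j$-local for $B$, and $BP$ belongs to case (3) or (4) when $B$
does.

For $e_j\le0$, let $\pi_j^{B,N}$ be the polynomial in Proposition \ref{limit}.
For $e_j>0$, define it recursively by
\begin{equation}\label{rec}
t^{e_j}\pi_j^{B,N}(\log t)=-N\int_0^ts^{e_j-1}\pi_j^{BP,N+1}(\log s)\,ds .
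\end{equation}
The recursion reaches an exponent $\le0$ after finitely many steps, and this
exponent is $0$ exactly when $e_j\in\N$. The substitution $s=tu$ shows that
each step preserves the degree of the polynomial. Thus $\pi_j^{B,N}$ is
$j$-local, of degree $\le l+1$, and of degree $\le l$ unless $e_j\in\N$. We
claim that for all $k\in\N$ and all pairs $(B,N)$,
\begin{equation}\label{G}
G_k^{B,N}(t):=F_{B,N}(t)-\sum_{e_j\le k}t^{e_j}\pi_j^{B,N}(\log t)
-\sum_{i=0}^k\binom{-N}it^i\fp\symb(BP^i)\db\xi
\end{equation}
is $o(|t|^k)$.

For $k=0$ this is Proposition \ref{limit}, which also shows that every
$G_k^{B,N}(t)$ tends to $0$ with $t$. Assume the claim for $k$. By
\eqref{ode}, \eqref{rec} and $i\binom{-N}i=-N\binom{-N-1}{i-1}$,
\[
\partial_tG_{k+1}^{B,N}=-N\,G_k^{BP,N+1}+h,
\]
where $h$ is a finite linear combination of functions $t^{e_j-1}\log^\sigma t$
with $e_j\le0$. Since both functions $G$ are bounded, $h$ has a bounded
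primitive on $(0,t_0]$. This forces all coefficients of $h$ to vanish, for
otherwise $h$ would be asymptotic to its leading term, whose primitive is
unbounded at $0$. Integrating along rays, we obtain
\[
G_{k+1}^{B,N}(t)=-N\int_0^tG_k^{BP,N+1}(s)\,ds=o(|t|^{k+1}),
\]
uniformly. This proves the claim. Multiplying \eqref{G} by $t^N$ and inserting
$t=-1/\lambda$ gives (i), with
$\sum_\sigma\tilde c_{j,\sigma}z^\sigma=\pi_j^{B,N}(-z)$. Point (ii) is the
case $k=0$ of \eqref{global}.

For (iii), let $j-\nu-n$ be even. If $e_j\le0$, the integrand in \eqref{pi} is
odd in $\xi$ by Lemma \ref{symbol} and \eqref{parity}, so $\pi_j^{B,N}=0$.
Since $m$ is even, \eqref{rec} extends this to $e_j>0$. If $j-\nu-n$ is odd,
then $e_j\notin\N$, so $\tilde c_{j,l+1}=0$ by (i).

In the cases (1) and (2) there is no index $j=\nu+n$, and in the cases (3) and
(4) this index is covered by (iii). This shows (iv). Finally, (v) follows from
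Lemma \ref{xy}.
\end{proof}

Theorem \ref{thm} contains \cite[Th.~3.2]{G1}. For $l=0$ it gives
\cite[Th.~1.3]{G1}, where $\tilde c_j=\tilde c_{j,0}$ and
$\tilde c'_k=\tilde c_{\nu+n+mk,1}$; the latter vanish when $m\in\N$ and
$\nu\notin\Z$. The localized operators considered there are sums of pieces
$\varphi_1B\varphi_2$, and the theorem applies to each piece. Where the two
series in \eqref{main} overlap, only the sum of the coefficients is
intrinsic, and we have chosen the splitting that makes \eqref{global} exact.
Point (iv) in the cases (1) and (2) goes back to \cite{L}. For classical $B$,
\eqref{global} is the resolvent counterpart of a formula in \cite{PS}.

Now let $X$ be closed. Integration of the fiber trace of \eqref{main} with a
partition of unity gives the corresponding expansion of
$\Tr(B(P-\lambda)^{-N})$. We denote its coefficient of $(-\lambda)^{-N}$ by
$C^{(N)}(B,P)$.

\begin{corollary}\label{density}
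In each of the cases {\rm(1)--(4)},
$\omega_{\TR}(B)=\fp b(x,\xi)\db\xi\,|dx|$ is a globally defined density with
values in $\operatorname{End}E$, and
\[
C^{(N)}(B,P)=\int_X\tr\omega_{\TR}(B)=:\TR B .
\]
In case {\rm(1)}, $\TR B=\Tr B$.
\end{corollary}

\begin{proof}
An admissible $P$ always exists, for instance a Laplacian on $E$. The diagonal
kernel is a global density, hence so is its coefficient of $(-\lambda)^{-N}$.
By Theorem \ref{thm}(iv) this coefficient is $\omega_{\TR}(B)$. In case (1)
the finite part is an ordinary integral, and (b) applies.
\end{proof}

So no transformation rule for finite part integrals is needed. The commutator
theorems \cite[Th.~1.7, 3.4]{G1} also follow, by the cyclic permutation used
there.

\begin{corollary}
Let $B$ and $B'$ be log-polyhomogeneous of orders $\nu$ and $\nu'$, and let
$N>(\nu+\nu'+n)/m$. Then $C^{(N)}([B,B'],P)$ vanishes if
$\nu+\nu'+n\notin\N$, and is otherwise determined by the first
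$\nu+\nu'+n+1$ terms in the symbols of $B$, $B'$ and $P$. Moreover,
$\TR[B,B']=0$ in each of the following situations:
\begin{itemize}
\item[(i)] $\nu+\nu'+n\notin\N$;
\item[(ii)] $\nu+\nu'=-n$ and the principal symbols commute;
\item[(iii)] each of $B$, $B'$ is even-even or even-odd, the two types being
equal for $n$ odd and different for $n$ even.
\end{itemize}
\end{corollary}

\begin{proof}
For $t\ne0$ we have $\Tr([B,B']R^N)=\Tr Q$, where now $Q=BB'R^N-BR^NB'$. The
proof of Lemma \ref{symbol}, with one factor from $B$ and one from $B'$ in
each product, gives \eqref{q1}--\eqref{q3} for this family. Here $\nu$ is
replaced by $\nu+\nu'$, the logarithmic degrees add, and $b$ is replaced by
$\symb Q(0)=0$. The proof of Proposition \ref{limit} therefore applies, and
the finite part in \eqref{o1} is zero. So the constant term of $K(Q(t),x,x)$
is that of $\int q_j\db\xi$ with $j=\nu+\nu'+n$, which is local as stated.

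In (i) there is no such $j$. In (ii), $j=0$ and
$\tr q_0=\tr([b_\nu,b'_{\nu'}]r^N)=0$. In (iii), take $P$ even-even of even
order; then $q_j$ is odd in $\xi$, by the count of signs in Lemma
\ref{symbol}. In all three situations $[B,B']$ falls under Definition
\ref{cases}, so Corollary \ref{density} gives
$\TR[B,B']=C^{(N)}([B,B'],P)=0$.
\end{proof}

\begin{thebibliography}{GH}

\bibitem[B]{B} R. Beals, \emph{Characterization of pseudodifferential
operators and applications}, Duke Math. J. \textbf{44} (1977), 45--57;
correction, ibid. \textbf{46} (1979), 215.

\bibitem[F]{F} V. Fischer, \emph{Real trace expansions}, Doc. Math.
\textbf{24} (2019); arXiv:1810.01931.

\bibitem[G1]{G1} G. Grubb, \emph{A resolvent approach to traces and zeta
Laurent expansions}, Contemp. Math. \textbf{366} (2005); corrected version,
arXiv:math/0311081.

\bibitem[G2]{G2} G. Grubb, \emph{On the logarithm component in trace defect
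formulas}, Comm. Partial Differential Equations \textbf{30} (2005);
arXiv:math/0411483.

\bibitem[G3]{G3} G. Grubb, \emph{Remarks on nonlocal trace expansion
coefficients}, arXiv:math/0510041.

\bibitem[GH]{GH} G. Grubb and L. Hansen, \emph{Complex powers of resolvents of
pseudodifferential operators}, Comm. Partial Differential Equations
\textbf{27} (2002), 2333--2361.

\bibitem[GS]{GS} G. Grubb and R. T. Seeley, \emph{Weakly parametric
pseudodifferential operators and Atiyah--Patodi--Singer boundary problems},
Invent. Math. \textbf{121} (1995), 481--529.

\bibitem[H]{H} L. H\"ormander, \emph{The Analysis of Linear Partial
Differential Operators III}, Springer, Berlin, 1985.

\bibitem[KV]{KV} M. Kontsevich and S. Vishik, \emph{Geometry of determinants of
elliptic operators}, Functional Analysis on the Eve of the 21st Century,
Vol.~1, Progr. Math. \textbf{131}, Birkh\"auser, Boston, 1995, 173--197.

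\bibitem[L]{L} M. Lesch, \emph{On the noncommutative residue for
pseudodifferential operators with log-polyhomogeneous symbols}, Ann. Global
Anal. Geom. \textbf{17} (1999), 151--187.

\bibitem[LP]{LP} M. Lesch and M. J. Pflaum, \emph{Traces on algebras of
parameter dependent pseudodifferential operators and the eta-invariant},
Trans. Amer. Math. Soc. \textbf{352} (2000), 4911--4936.

\bibitem[Lo]{Lo} P. Loya, \emph{The structure of the resolvent of elliptic
pseudodifferential operators}, J. Funct. Anal. \textbf{184} (2001), 77--135.

\bibitem[M]{M} R. B. Melrose, \emph{The eta invariant and families of
pseudodifferential operators}, Math. Res. Lett. \textbf{2} (1995), 541--561.

\bibitem[PS]{PS} S. Paycha and S. Scott, \emph{A Laurent expansion for
regularized integrals of holomorphic symbols}, Geom. Funct. Anal. \textbf{17}
(2007), 491--536.

\bibitem[S]{S} R. T. Seeley, \emph{Complex powers of an elliptic operator},
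Proc. Sympos. Pure Math. \textbf{10} (1967), 288--307.

\bibitem[Se]{Se} J. Seiler, \emph{Parametric pseudodifferential operators with
point-singularity in the covariable}, arXiv:1812.07251.

\bibitem[W]{W} L. Waelbroeck, \emph{Topological Vector Spaces and Algebras},
Lecture Notes in Math. \textbf{230}, Springer, Berlin, 1971.

\end{thebibliography}

\end{document}
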